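# Monodromy of Schwarzian equations with prescribed exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faraco and Gupta determined which representations of a punctured surface group are monodromies of Schwarzian equations with regular singularities. Their theorem does not prescribe the local exponents. We show that all exponents but one can be prescribed, unless the image lies in a Klein four-group. For non-elementary representations in positive genus we determine exactly which exponents occur: apart from the classical trace condition there is one obstruction, on the twice-punctured torus. In genus zero we solve the same problem outside two explicit classes.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus $g$, and let $S=\Sigma\setminus\{p_1,\dots,p_k\}$, with $k\ge1$ and $\chi(S)<0$. Let $c_i$ be a positively oriented loop around $p_i$.

A *structure* on $S$ is a complex structure on $\Sigma$ together with a compatible $\mathbb{CP}^1$-structure on $S$ whose Schwarzian derivative has poles of order at most two. Its *exponent* $\theta_i$ at $p_i$ is defined by the leading term $(1-\theta_i^2)/2z^2$. Exponents are defined up to sign, and we normally take $\operatorname{Re}\theta_i\ge0$. In suitable coordinates the developing map near $p_i$ is
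$$f=z^{\theta_i}\quad(\theta_i\neq0),\qquad\text{or}\qquad f=z^{-\theta_i}+\log z\quad(\theta_i\in\mathbb Z_{\ge0}).$$
The second form occurs exactly when the local monodromy is parabolic.

Let $\rho:\pi_1S\to \mathrm{PSL}_2(\mathbb C)$. A puncture is *apparent* if $\rho(c_i)=1$, and $n$ denotes the number of non-apparent punctures. We call $\rho$ *non-elementary* if it is not unitarizable and preserves no point or pair of points of $\mathbb{CP}^1$.

A pair $(\rho,\theta)$ is *realized* if some structure has monodromy $\rho$ and exponents $\theta=(\theta_1,\dots,\theta_k)$. It is *admissible* if $\rho$ has a lift $\tilde\rho$ to $\mathrm{SL}_2(\mathbb C)$ such that, for all $i$,
$$\operatorname{tr}\tilde\rho(c_i)=-2\cos\pi\theta_i,\qquad \theta_i\ne0\text{ if }p_i\text{ is apparent}.\tag{1}$$
Realized pairs are admissible (§2).

### Previous results

- Faraco and Gupta [FG, Theorem A], extending Gupta [Gu], determine the $\rho$ that are realized for *some* $\theta$. These are the non-degenerate representations and those with an apparent puncture, with a few exceptions whose image has order at most two. Here $\rho$ is *degenerate* if it fixes a point and all $\rho(c_i)$ are parabolic or trivial, or if it preserves a pair of points fixed by every $\rho(c_i)$.
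- Gallo, Kapovich and Marden [GKM] and Le Fils [LF1, LF2] solve the problem with prescribed $\theta$ when *all punctures are apparent*. In particular, every admissible pair with $n=0$ and $\rho$ non-elementary is realized [LF1, Theorem 1.1].
- The case $g=0$, $n=3$ goes back to Riemann and Klein; see Eremenko and Tarasov [ET].
- Nascimento [Na] realizes every $\rho$ with uncontrolled extra branching, and asks whether parity is the only obstruction to minimal branching.

The non-elementary punctured case is Problem 12.2.1 of [GKM]. I know of no earlier solution of it with prescribed exponents beyond the cases above.

### New results

**Theorem A.** *Let $\tilde\rho$ be a lift of an arbitrary representation $\rho$. Let $\xi\in\mathbb{CP}^1$ be an eigenline of $\tilde\rho(c_k)$, with eigenvalue $\lambda$, whose $\rho$-orbit has at least three points. Let $\theta_1,\dots,\theta_{k-1}$ satisfy (1). Then $(\rho,\theta)$ is realized for every $\theta_k$ with $-e^{-\pi i\theta_k}=\lambda$ and sufficiently large real part.*

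After renumbering the punctures, Theorem A applies to every representation in the Faraco–Gupta theorem whose image does not lie in a Klein four-group. To see this, let $E$ be the invariant set of points whose orbit has at most two elements. If $|E|\ge3$, every element of the image has trivial square, so the image lies in a Klein four-group. If $|E|\le2$ and $E$ contains every fixed point of every $\rho(c_i)$, then $\rho$ is degenerate and has no apparent puncture.

Suppose $g=1$ and the non-apparent punctures are $p_1,p_2$. Fill in the others. Call $\rho$ *special* if there are standard generators, with $[a,b]c_1c_2=1$, and involutions $J_1,J_2,J_3$ such that
$$\rho(a)=J_1J_2,\qquad \rho(b)=J_3J_1,\qquad \rho(c_1)=\rho(c_2)=J_3J_2J_1 .$$
These are punctured analogues of the pentagon representations of [LF2].

**Theorem B.** *Let $g\ge1$ and let $\rho$ be non-elementary. Then $(\rho,\theta)$ is realized if and only if it is admissible and is not of the following type:*
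$$\rho\text{ is special},\qquad \theta_1\pm\theta_2\in\{1,-1\}\text{ for some sign},\qquad \theta_i=1\text{ for all }i\ge3 .$$

For example, a non-elementary representation in positive genus with parabolic local monodromies is the monodromy of a structure with cusps ($\theta=0$) if and only if it has a lift with all peripheral traces $-2$.

Let $\mathcal T(\rho)$ be the set of squared traces of simple closed curves. It is bounded, or finite, exactly when the mapping class group orbit of the character of $\tilde\rho$ is; see [BGMW, §2.4].

**Theorem C.** *Let $g=0$, let $\rho$ be non-elementary, and let $(\rho,\theta)$ be admissible.*

*(a) If $\mathcal T(\rho)$ is unbounded, then $(\rho,\theta)$ is realized.*

*(b) Suppose $\mathcal T(\rho)$ is bounded and infinite, and no $\rho(c_i)$ is parabolic. Then, after filling in the apparent punctures, $\rho$ is conjugate to a Deroin–Tholozan representation with rotation angles $2\pi\alpha_i$, $\sum\alpha_i<1$. Put $\chi(\theta)=2+\sum_{i=1}^k(\theta_i-1)$. The pair is realized if and only if*
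$$\chi(\theta)>0\qquad\text{or}\qquad\chi(\theta)=\textstyle\sum\alpha_i-1 .$$

**What is not settled.** For elementary representations we prove only Theorem A. For non-elementary representations in genus zero with $n\ge4$, two cases remain: finite mapping class group orbits (which are classified; see [BM]), and bounded orbits with a parabolic puncture.

## 2. Analytic lemmas

Given a structure, choose a square root of the canonical bundle of $\Sigma$. The solutions of the Schwarzian equation then form an $\mathrm{SL}_2(\mathbb C)$-local system with indicial roots $(1\pm\theta_i)/2$. Its monodromy satisfies (1). The local forms also give:

$(\ast)$ If $\operatorname{Re}\theta_i>0$, then $f$ tends radially to a fixed point of $\rho(c_i)$, and this lift acts on the corresponding line by $-e^{-\pi i\theta_i}$.

The first lemma is essentially in [ET].

**Lemma 1.** *If $g=0$, $n=3$ and $\rho$ is irreducible, every admissible pair $(\rho,\theta)$ is realized.*

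*Proof.* Fix the positions of the punctures. The Schwarzians with exponents $\theta$ form an affine space, and their residues $b_j$ at the $k-3$ apparent punctures are affine coordinates on it. By the Frobenius recursion, the absence of a logarithm at $p_j$ is an equation
$$b_j^{\theta_j}+(\text{terms of lower total degree})=0 .$$
This system has no solution at infinity, so by Bézout's theorem it has a solution. The resulting local monodromies at the other three punctures have the same traces and the same product $\pm I$ as those of $\tilde\rho$. These data determine an irreducible triple up to conjugacy. ∎

The next lemma is a plumbing version of the grafting along loxodromic curves used in [GKM].

**Lemma 2.** *Let $c$ be a non-peripheral simple closed curve with $\rho(c)$ loxodromic. Regard the two new ends of $S\setminus c$ as punctures. Suppose $\rho|_{S\setminus c}$ is realized with exponents $\theta$ at the old punctures and the same exponent $\sigma$ at both new ones. Then $(\rho,\theta)$ is realized by infinitely many marked structures.*

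*Proof.* Normalize $\rho(c)(w)=e^{2\pi i\sigma}w$. In suitable coordinates at the new punctures, the developing maps on the two sides of a lift of $c$ are $z^\sigma$ and $\kappa\,\zeta^{-\sigma}$, with $\kappa\ne0$. They agree under the identification
$$\log z+\log\zeta=L,\qquad e^{\sigma L}=\kappa .$$
Since $\sigma\notin\mathbb R$, there are such $L$ with $\operatorname{Re}L\to-\infty$. For these, remove the discs $|z|,|\zeta|<e^{\operatorname{Re}L/2}$ and glue equivariantly by this identification. The result is a structure on $S$ with monodromy $\rho$ and exponents $\theta$. The moduli of the annuli around $c$ tend to infinity, so infinitely many of these structures are distinct. ∎

Consequently, in Theorem B for $n\geq1$ and in Theorem C(a), the non-empty fibres of the monodromy map are infinite even when the exponents are fixed.

Our obstructions come from the following observation.

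**Lemma 3.** *Let $f\ne h$ be non-constant $\rho$-equivariant holomorphic maps to $\mathbb{CP}^1$, for the same complex structure. Then $\Phi=df\,dh/(f-h)^2$ is a non-zero meromorphic quadratic differential on $S$. Its order at a point of $\Sigma$ is:*

1. *at most $b+b'$, if $f,h$ are meromorphic there with branching orders $b,b'$;*
2. *at most $|\mu-\mu'|-2$, if $f,h$ are $z^\mu,z^{\mu'}$ times holomorphic units, with $\mu\mu'\neq0$ and $\mu-\mu'\in\mathbb Z$;*
3. *equal to $-1$, if $f-\log z$ and $h-\log z$ are meromorphic with pole orders $l$ and $l+1$, where $l\ge0$.*

*Proof.* The expression is unchanged when the same Möbius map is applied to $f$ and $h$, so it descends to $S$. The orders follow by substitution; in the first case, first make both values finite. ∎

## 3. Proof of Theorem A

We modify the grafting of ideal triangulations used in [Gu, FG]. The change is that the punctures with prescribed exponents are not used as vertices.

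Declare one or two punctures to be *vertices*, and choose an eigenline of the local monodromy at each. This defines an equivariant map $\beta$ from the lifts of the vertices to $\mathbb{CP}^1$. The other non-apparent punctures are called *cone points*. The other apparent punctures are filled in for the moment.

An arc between vertices, avoiding the cone points, is *good* if the two ends of a lift have different values of $\beta$. Otherwise it is *bad*.

### 3.1. Good cut systems

Let $F$ be either a closed surface with one vertex, or a connected surface bounded by good arcs with all its vertices on the boundary. A *cut system* is a family of disjoint arcs cutting $F$ into one polygon without cone points and one monogon around each cone point. Each side of the polygon is a boundary arc, a monogon loop, or one of two *paired* copies of an arc.

The extremal argument below is in the spirit of [AB, Theorem 9.1].

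**Lemma 4.** *If $\beta$ takes at least three values on the universal cover of $F\setminus\{\text{cone points}\}$, there is a cut system with all arcs good whose polygon is a bigon or carries at least three values.*

*Proof.* Call a cut system *maximal* if it has the greatest possible number of good arcs. Fix a maximal system and a lift of its polygon. The monodromy group is generated by the side pairings and by the monodromies of the adjacent monogons. Some side is good, since otherwise $\beta$ would be constant.

*Paired sides are good.* Suppose a paired arc is bad. Deleting it turns the polygon into an annulus, and one boundary component of the annulus contains a good side. Slide the corresponding end of the arc along this component until it has passed the first good side. The new arc is good, contradicting maximality.

*Moving a monogon.* Let a monogon have monodromy $A\neq1$. Deleting its loop leaves a punctured polygon with, say, $L$ sides. The vertices of its universal cover have values $x_i$, $i\in\mathbb Z$, with $x_{i+L}=Ax_i$. Basing the loop at the $i$-th vertex gives a cut system $W_i$ whose polygon has values $x_i,\dots,x_{i+L}$. Let $W_0$ be the original system.

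If the loop is bad, maximality forces $Ax_i=x_i$ for all $i$. The polygon then carries exactly two values, the fixed points of $A$.

So we are done if the polygon of some maximal system carries three or more values. We are also done if it is a bigon, because then both sides are good. Suppose neither happens. Then $L\geq2$, and the polygon of every maximal system carries exactly two values. Each side determines this pair: a good side by its ends, and a bad side by the fixed points of its monogon.

The side pairings and the monodromies of bad monogons preserve the pair. Consider a good monogon. The pair is $\{x_0,Ax_0\}$, and $A$ fixes neither point. Hence all $W_i$ are maximal. The polygons of $W_i$ and $W_{i+1}$ share a side, so they carry the same pair. Comparing $W_0$ with $W_L$ shows that $A$ preserves it. Thus $\beta$ takes only two values, a contradiction. ∎

A polygon with good sides and at least three values can be triangulated by good diagonals. Indeed, if some value occurs only once, draw all diagonals from that vertex. Otherwise cut off a vertex whose neighbours have different values, and use induction.

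### 3.2. Building structures

A *lune* of angle $\phi>0$ is the strip $0\le\operatorname{Im}w\le\phi$, developed by $e^w$ followed by a Möbius map. Its sides develop onto circular arcs with common endpoints.

**Lemma 5.** *Suppose an end of a $\mathbb{CP}^1$-surface is a finite cyclic union of corners. Suppose these develop onto successive sectors between circular arcs issuing from a point $\xi$, with total angle $2\pi\Theta>0$. Let $A$ be the monodromy of the end. Then the end is a regular singularity at which $f$ tends to $\xi$, and its exponent satisfies $\operatorname{Re}\theta=\Theta$ and $e^{2\pi i\theta}=A'(\xi)$.*

*Proof.* If $A$ is not parabolic, take $\xi=0$ and $A$ linear. On a fundamental sector, $\log f$ has bounded imaginary part and real part tending to $-\infty$. One turn around the end increases $\log f$ by a constant $2\pi i\theta$, with $\operatorname{Re}\theta=\Theta$. Put $w=(\log f)/\theta$.

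If $A$ is parabolic, then $\Theta$ is an integer. Take $\xi=\infty$ and let $A$ be translation by $2\pi i$. The function
$$G(w)=-\Theta w+\log(1+we^{\Theta w})$$
is a logarithm of $e^{-\Theta w}+w$. Far to the left in any horizontal strip it is univalent and asymptotic to $-\Theta w$. Put $w=G^{-1}(\log f)$.

In both cases $\operatorname{Re}w\to-\infty$, and one turn increases $w$ by $2\pi i$. So $z=e^w$ is a local biholomorphism on the end, tends to $0$, and has winding number one. It is therefore a coordinate onto a punctured neighbourhood of $0$. In it, $f=z^\theta$ or $f=z^{-\Theta}+\log z$. ∎

**Proposition 6.** *Fix a lift $\tilde\rho$, and let $\lambda_j$ be its eigenvalue on the line chosen at the vertex $q_j$. Prescribe exponents satisfying (1) at all punctures other than the vertices. Suppose good arcs cut the surface into cells, each of which is a monogon around a cone point, a bigon, or a polygon carrying at least three values. Then:*

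1. *$\rho$ is realized with the prescribed exponents and with exponents $\sigma_j$ at the vertices satisfying $-e^{-\pi i\sigma_j}=\lambda_j$.*
2. *If one of the arcs is a loop at $q_j$, then $\sigma_j$ can be increased by any positive even integer, leaving the other exponents unchanged.*
3. *If some apparent puncture has prescribed exponent at least $2$, the same holds when one cell is a quadrilateral carrying two values.*

*Proof.* We give each cell an orientation-preserving developing map that extends $\beta$ and sends sides onto circular arcs.

For a bigon, use a lune. Triangulate the other polygons by good diagonals. For each triangle, use the ideal triangle with the given three vertices, in whichever of the two round discs gives the correct orientation.

Consider a monogon with exponent $\theta$ and monodromy $A$, whose loop runs from $x$ to $Ax\ne x$.

- If $\operatorname{Re}\theta=0$, use the disc $0<|z|\le1$ with vertex $z=1$, developed by a Möbius image of $z^\theta$ (of $\log z$ if $\theta=0$). Its boundary develops onto a circular arc from $x$ to $Ax$.
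- If $\operatorname{Re}\theta>0$, let $\eta$ be the eigenline of the lift of $A$ with eigenvalue $-e^{-\pi i\theta}$. Then $A'(\eta)=e^{2\pi i\theta}$. Take the ideal triangle $(\eta,x,Ax)$ and attach a lune of angle $2\pi\operatorname{Re}\theta$ along $(\eta,Ax)$. The free side of the lune is the $A$-image of the side $(\eta,x)$, because the two arcs have the same endpoints and the same direction at $\eta$. Glue them by $A$. By Lemma 5 the exponent at the cone point is $\theta$.

Along each arc, insert a lune of positive angle interpolating between the two circular arcs assigned to it. This gives a $\mathbb{CP}^1$-structure with monodromy $\rho$.

To restore an apparent puncture of exponent $\theta$, slit a lune along a circular arc from a vertex to an interior point, and insert a lune of angle $2\pi(\theta-1)$ (nothing if $\theta=1$). Use disjoint slits for different punctures. The positions of these punctures do not matter, since their monodromy is trivial.

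In case 3, develop the quadrilateral as the double cover of a round disc with the two values on its boundary, branched at an interior point. Use the branch point as the apparent puncture. Raise its exponent in the same way, along an arc to a vertex.

By Lemma 5 the vertices are regular singularities. The lift described in §2 equals $\varepsilon\tilde\rho$ for a sign character $\varepsilon$. At every puncture that is not a vertex, $\varepsilon=1$: this follows from $(\ast)$ at cone points with $\operatorname{Re}\theta>0$, and from the equality of non-zero traces elsewhere. Hence the product of the signs at the vertices is $1$.

With one vertex, $(\ast)$ now gives assertion 1. With two vertices and both signs $-1$, add $2\pi$ to the lune along an arc joining them. Finally, adding $2\pi$ to the lune along a loop at $q_j$ increases $\sigma_j$ by $2$. ∎

**Proof of Theorem A.** Take $p_k$ as the only vertex, with eigenline $\xi$. Apply Lemma 4 and Proposition 6. Every arc is a loop, and the solutions of $-e^{-\pi i\theta_k}=\lambda$ form a coset of $2\mathbb Z$. ∎

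## 4. Positive genus

Let $g\ge1$, let $\rho$ be non-elementary, and let $\tilde\rho$ satisfy (1). The case $n=0$ is in [LF1], so assume $n\ge1$. We ignore apparent punctures when choosing curves. Capital letters denote $\rho$-images.

We use the following fact: if $A$ is loxodromic, then $\langle A,B\rangle$ is elementary exactly when $B$ fixes one of the fixed points of $A$ or exchanges them.

A *handle* is an embedded one-holed torus, with a basis $(a,b)$ whose commutator $d=aba^{-1}b^{-1}$ is its boundary. Its other bases include
$$(a_j,b')=(a^jb^{-1},\,bab^{-1}),\qquad j\in\mathbb Z,\tag{2}$$
and all of these have commutator $d$. For closed surfaces the next lemma is in [GKM, §3].

**Lemma 7.** *There is a handle with $A$ loxodromic and $\langle A,B\rangle$ non-elementary.*

*Proof.* Suppose first that no non-separating simple curve is loxodromic. Every separating simple curve is a boundary component of an embedded two-holed torus. By the Fricke relations [Go], the two boundary traces of such a torus are the roots of a monic quadratic whose coefficients are fixed polynomials in the traces of six non-separating simple curves. So $\mathcal T(\rho)$ is bounded. But in positive genus a semisimple representation with bounded mapping class group orbit is unitarizable or dihedral [BGMW, Theorem C]. This is a contradiction.

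So there is a handle with $A$ loxodromic. The fundamental group of its complement is generated by simple loops $x$. Orient each so that $x$ and $dx$ are the boundary classes of a neighbourhood of the handle together with $x$. Sliding $b$ over $x$ gives a new handle $(a,x^{-1}b)$, as expressed by the identity
$$[a,b]\,x=(axa^{-1})\,[a,x^{-1}b].$$
The same applies to each basis (2).

The elements $B$ and $X^{-1}B$ cannot all preserve $\operatorname{Fix}A$, so we may assume that $B$ does not. If $\langle A,B\rangle$ is still elementary, normalize $A(z)=\lambda z$ and $B(z)=\mu z+1$. Choose a loop $x$ for this handle with $X\infty\ne\infty$, and put $Y=\rho(x^{-1}b')$. Then $Y\infty\neq\infty$.

For large $j$, the element $A_j$ is loxodromic with fixed points $\infty$ and $z_j=\lambda^j/(\lambda^j-\mu)$. The $z_j$ are distinct, so $Y\infty\ne z_j$ and $Yz_j\ne z_j$ for large $j$. The handle $(a_j,x^{-1}b')$ is then as required. ∎

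Fix such a handle, and let $R$ be its complement. Since $(A,B)$ is an irreducible pair, there is an involution $J$ conjugating both $A$ and $B$ to their inverses. Put $K=ABJ$. Then
$$K^2=D\ne1,\qquad A_jK^{-1}=A^{j+1}J\ \text{ is an involution}.\tag{3}$$

Since $B$ does not exchange the fixed points of $A$, the traces of $A_j=A^jB^{-1}$ are unbounded. The sets $\operatorname{Fix}A_j$ are pairwise disjoint, because a point in two of them would be fixed by $A$ and $B$. We can therefore choose a loxodromic $A_j$ whose fixed points avoid any given finite set. Let $\xi$ be one of its fixed points; we call $\xi$ *generic*.

Cut $S$ along $a_j$. The new punctures $q_1,q_2$ have loops $a_j$ and $a_j^{-1}d$. By (3) their monodromies are $A_j$ and $K^{-1}A_jK$. By Lemma 2, it suffices to realize the cut surface with equal exponents at $q_1$ and $q_2$.

**The case $(g,n)=(1,1)$.** The cut surface is a sphere with three non-apparent punctures. Its group $\langle A_j,D\rangle$ is irreducible once $\operatorname{Fix}A_j$ avoids $\operatorname{Fix}D$. Lemma 1 applies.

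In the other cases, take $q_1,q_2$ as vertices, with eigenlines $\xi$ and $K^{-1}\xi$. The two eigenvalues of $\tilde\rho$ agree, because the multipliers agree and the traces are equal and non-zero.

Cut further along the arc from $q_1$ to $q_2$ inside the handle. What remains is a copy of $R$ with two boundary vertices. Along the lift of its boundary that is invariant under $d$, the values of $\beta$ are
$$\dots,\ K^{-1}\xi,\ \xi,\ K\xi,\ K^2\xi,\ \dots$$
Only $\xi$ depends on $j$ in this description. We choose disjoint loops $\ell_1$ at $q_1$ and $\ell_2$ at $q_2$ in $R$, independently of $j$, as follows.

- The loop $\ell_1$ bounds a monogon around the cone point $p_1$.
- If $g=1$, the loop $\ell_2$ bounds a monogon around the cone point $p_2$.
- If $g\ge2$, the loop $\ell_2$ is non-separating with non-trivial monodromy, and is chosen first. It exists because two non-separating curves that bound a pair of pants with $p_1$ cannot both have trivial monodromy.

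Cut along these loops, discard the monogons, and call the remaining connected surface $F$. For generic $\xi$ all its boundary arcs are good.

If $\beta$ takes at least three values on the universal cover of $F$, then Lemma 4 and Proposition 6 give a structure with $\sigma_1-\sigma_2\in2\mathbb Z$. Using $\ell_1$ or $\ell_2$ we make $\sigma_1=\sigma_2$, and we are done.

**The case $g\ge2$ or $n\ge3$.** The monodromy group of $F$ contains an element $G\neq1$, coming from $\ell_2$ or from a third cone point. The values of $\beta$ include $\xi$, $K\xi$, $G\xi$ and $GK\xi$. If these were only two points for generic $\xi$, we would have $G=K$ and $GK=1$, contradicting (3).

**The case $(g,n)=(1,2)$.** Now $F$ is a quadrilateral with values
$$\xi,\quad K\xi,\quad C_2K\xi,\quad C_2K^2\xi,$$
where $c_1,c_2$ are the peripheral loops determined by the monogons and $dc_1c_2=1$. For generic $\xi$ it carries at least three values unless $C_2=K^{-1}$. In that event
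$$C_1=C_2=K^{-1},\tag{4}$$
so $\rho$ is special, with $(J_1,J_2,J_3)=(J,JA,BJ)$. If some apparent puncture has exponent at least $2$, Proposition 6(3) still applies.

Apparent punctures of exponent $1$ are regular points. So it remains to treat special representations with $k=2$.

## 5. Special representations

Let $\rho$ be special and non-elementary, and put $K=J_1J_2J_3$. The subgroup $\langle A,B\rangle$ has index at most two in the image, so $K^2=[A,B]\ne1$. Lifts of involutions square to $-I$, which gives $[\tilde A,\tilde B]=-\tilde K^2$. Hence $\tilde\rho(c_1)=-\tilde\rho(c_2)$, and admissibility gives $\cos\pi\theta_1=-\cos\pi\theta_2$. Up to signs and order, the exponents are therefore
$$\nu\quad\text{and}\quad\nu+2m+1,\qquad m\in\mathbb Z_{\ge0},\quad \nu\notin\mathbb Z_{<0}.$$
Since $K^2\neq1$, we have $\nu\notin\frac12+\mathbb Z$. The exception in Theorem B is the case $m=0$.

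### 5.1. Non-existence for $m=0$

The surface $S$ is the double cover of a once-punctured sphere branched at four points. The orbifold group of the quotient is freely generated by involutions $s_1,\dots,s_4$, with
$$a=s_1s_2,\qquad b=s_3s_1,\qquad c_2=(s_1s_2s_3s_4)^{-1},\qquad c_1=s_4c_2s_4 .$$
The representation $\rho$ extends to this group by $s_i\mapsto J_i$ for $i\le3$ and $s_4\mapsto1$. So its conjugacy class is invariant under the deck involution.

For every complex structure on the torus, the deck involution is isotopic to $\iota(z)=p_1+p_2-z$. Indeed, the mapping class of $\iota$ is constant on the connected Teichmüller space.

Suppose $f$ is a developing map with exponents $\nu,\nu+1$. Composing it with a lift of $\iota$ and a Möbius map gives a $\rho$-equivariant map $h$ with the exponents exchanged. In particular $h\ne f$. By Lemma 3, $\Phi$ has a pole at each puncture and no zeros. This is impossible on a torus.

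### 5.2. Existence for $m\ge1$

By §4 we may assume (4). Write $A$ for a generic loxodromic $A_j$, and put $C=K^{-1}$. Then $\langle A,C\rangle$ is irreducible and $CA$ is an involution. By Lemma 2, it suffices to realize the four-punctured sphere with local monodromies
$$(A,\ CAC^{-1},\ C,\ C)\tag{5}$$
and exponents $(\sigma,\sigma,\nu,\nu+2m+1)$. Here $e^{2\pi i\sigma}$ is a multiplier of $A$, and we may take $|\sigma|$ as large as we like.

**A flat bundle with monodromy (5).** Define $\tau$ by $\sigma^2=(\nu+\frac12)^2-4/\tau$, so that $\tau$ is small and non-zero. The Riccati equation
$$T(T-\tau)\,r'=-1+(\nu T+\tau/2)\,r-Tr^2\tag{6}$$
has exponents $\sigma,\frac12,\nu$ at $T=\tau,0,\infty$. Its monodromy is the irreducible triple $(A,CA,C)$. Indeed, the traces agree up to sign, and the signs can be matched because one trace is zero.

Pull (6) back by $T=z^2/(z-t)$, where $t\ne0,\tau/4$. This double cover is branched over $0$ and over the regular point $4t$. Take standard loops $\alpha,s,s',c$ around $\tau,0,4t,\infty$. The cover has standard generators $\alpha,\ s\alpha s,\ s'cs',\ c$, so its monodromy is (5). The deck involution lets us label the two preimages of $\infty$ in either order.

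In the variable $u=zr$, the pulled-back equation is
$$(z-t)\Delta\,u'=-(z-t)(z-2t)+\psi u-(z-2t)u^2,\tag{7}$$
where
$$\Delta=z^2-\tau z+\tau t,\qquad \psi=(z-t)(z-\tau/2)+\nu z(z-2t).$$
Its finite singularities are $t$, with exponent $\nu$, and the two roots of $\Delta$, with exponent $\sigma$.

**Choosing $t$.** Equation (6) has a convergent solution $r_*=\sum_{j\ge1}r_jT^{-j}$, given by
$$(\nu+1)r_1=1,\qquad(\nu+j)r_j=\tau(j-\tfrac32)r_{j-1}+\sum_{i+l=j}r_ir_l\quad(j\ge2).$$
Write $r_*(T(z))=\sum_{j\ge1}\gamma_jz^{-j}$, and consider the polynomial
$$H(t,\tau)=\det(\gamma_{i+j})_{1\le i,j\le m}.$$
We claim that for small $\tau$ it has a root $t\ne0,\tau/4$.

Since $1/T=z^{-1}-tz^{-2}$, we have $\gamma_j=r_j-t(j-1)r_{j-1}+O(t^2)$. Add $t(i-1)$ times row $i-1$ to row $i$, and do the same with the columns. This gives
$$H=\det(r_{i+j}-t\,r_{i+j-1})+O(t^2).\tag{8}$$
For $\tau=0$, the series $r_*$ is a quotient of Bessel functions, with the classical continued fraction
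$$r_*=\cfrac1{(\nu+1)T-\cfrac1{(\nu+2)-\cfrac1{(\nu+3)T-\cdots}}}\;.$$
None of the numbers $\nu+j$ vanishes. By the determinant formula for the denominators of such a fraction [Wa], the determinant in (8) is a non-zero multiple of the denominator of the $2m$-th convergent, evaluated at $T=t$. Up to sign, this denominator is
$$1-t\sum_{1\le i\le j\le m}(\nu+2i-1)(\nu+2j)+O(t^2)=1-\tfrac{m(m+1)}2(\nu+m)(\nu+m+1)\,t+O(t^2).$$
So $H(t,0)$ has non-zero constant and linear terms, and hence a root $t_0\neq0$. For small $\tau$, Hurwitz's theorem gives a root of $H(\cdot,\tau)$ near $t_0$. This proves the claim. Fix such a root $t$.

**The developing map.** Put $u_*=z\,r_*(T(z))$. Since $H=0$, there are polynomials $P$ and $Q\ne0$, of degree at most $m-1$, with
$$E:=Qu_*-P=O(z^{-m-1})\qquad(z\to\infty).$$
Consider the polynomial
$$W=(z-t)\Delta\,(P'Q-PQ')+(z-t)(z-2t)Q^2-\psi PQ+(z-2t)P^2 .$$
Because $u_*$ solves (7),
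$$W=(z-t)\Delta\,(EQ'-E'Q)+\psi EQ+(z-2t)(E^2-2EQu_*)=O(1).$$
So $W$ is constant. It is non-zero, since otherwise $P/Q$ would be a rational solution of (7), whose monodromy is irreducible. In particular, $E$ vanishes to order exactly $m+1$ at infinity.

Equation (7) is the equation for $u=Y_1/Y_2$ in the linear system
$$Y'=\frac1{(z-t)\Delta}\begin{pmatrix}\psi/2&-(z-t)(z-2t)\\ z-2t&-\psi/2\end{pmatrix}Y .$$
Put $y=QY_1-PY_2$. The linear map $Y\mapsto(y,y')$ has determinant $-W/((z-t)\Delta)$. Hence the ratio $f$ of two independent such functions $y$ is locally injective away from the four singular points. Its monodromy is (5).

At a finite singular point $z_0$, the map $Y\mapsto(y,(z-z_0)y')$ is holomorphic and invertible. So $f$ has regular singularities at these points, with exponents $\sigma,\sigma,\nu$.

At infinity, take the solution with $Y_1/Y_2=u_*$. For it, $Y_2'/Y_2=-(\nu+1)/2z+O(z^{-2})$. So $y=EY_2$ is $z^{-m-1-(\nu+1)/2}$ times a unit. The Wronskian is $z^{-3}$ times a unit. With this $y$ as denominator, $f'$ is therefore $z^{\nu+2m}$ times a unit. Thus infinity is a regular singularity with exponent $\nu+2m+1$.

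This completes the proof of Theorem B. ∎

## 6. Genus zero

We again ignore apparent punctures when choosing curves. If one side of a simple closed curve has reducible monodromy, the eigenvalues of the curve are products of peripheral eigenvalues. Its trace then lies in a fixed finite set.

### 6.1. Proof of Theorem C(a)

Choose a simple curve $c$ with very large trace. Both sides are irreducible and contain the loxodromic element $\rho(c)$. So each side is non-elementary or preserves $\operatorname{Fix}\rho(c)$, and at least one is non-elementary.

Suppose one side preserves $\operatorname{Fix}\rho(c)$. Choose its standard generators so that those exchanging the two fixed points come first, with images $J_1,\dots,J_{2l}$. The other generators have multipliers bounded independently of $c$. Hence some $J_{2i-1}J_{2i}$ is loxodromic. Replace $c$ by the curve around these two punctures. Its inner side is irreducible, and its outer side is non-elementary.

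Now each side satisfies the hypothesis of Theorem A or of Lemma 1. Choose $\sigma$ with $-2\cos\pi\sigma=\operatorname{tr}\tilde\rho(c)$ and large real part. Both sides are realized with exponent $\sigma$ at the new puncture, and Lemma 2 finishes the proof. ∎

### 6.2. Bounded infinite orbits

Assume the hypotheses of Theorem C(b).

*Step 1. If $c$ is simple and $C=\tilde\rho(c)$ is loxodromic or parabolic, then one side of $c$ commutes with $C$.*

Twisting along $c$ shows that $\operatorname{tr}(UC^jVC^{-j})$ is bounded in $j\in\mathbb Z$, for all $U,V$ in the groups of the two sides.

If $C$ is diagonal, this gives $U_{12}V_{21}=U_{21}V_{12}=0$ for all $U,V$. Since $\rho$ is irreducible, one side is diagonal.

If $C=\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, the trace is
$$-j^2U_{21}V_{21}+j\big(V_{21}(U_{11}-U_{22})+U_{21}(V_{22}-V_{11})\big)+\text{const}.$$
By irreducibility we may assume some $V_{21}\ne0$. Then every $U$ has $U_{21}=0$ and $U_{11}=U_{22}$, as required.

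*Step 2. No puncture is loxodromic.*

A finitely generated field contains only finitely many traces of elements of finite order. Since $\mathcal T(\rho)$ is infinite, there is a curve $c$ with both sides irreducible and $C$ of infinite order. By Step 1, $C$ is elliptic; make it diagonal.

Suppose a puncture has loxodromic monodromy $U$. Write $c$ as the product of a loop around this puncture and a simple loop $c'$ on the same side. If $U$ were diagonal, then $\rho(c')$ would be diagonal and loxodromic, and neither side of $c'$ would be diagonal. This contradicts Step 1.

So, say, $U_{12}\ne0$. The other side of $c$ has a peripheral generator $V$ with $V_{21}\ne0$. Then $\operatorname{tr}(UC^jVC^{-j})$ takes infinitely many values. Hence the four-holed sphere around $c$ having these two punctures among its boundary components carries an infinite bounded orbit.

By Cantat and Loray [CL, Theorem C], its Fricke cubic then also arises from boundary traces of an $\mathrm{SU}(2)$-representation. For boundary traces $t_i=2\cos\phi_i$, the discriminant of the conic obtained by fixing the trace $x$ of $c$ is a constant multiple of
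$$(x^2-t_1t_2x+t_1^2+t_2^2-4)(x^2-t_3t_4x+t_3^2+t_4^2-4).$$
This polynomial depends only on the cubic, and its roots are $2\cos(\phi_1\pm\phi_2)$ and $2\cos(\phi_3\pm\phi_4)$. The roots therefore lie in $[-2,2]$, so all $\phi_i$ are real. This contradicts the assumption on $U$.

All non-apparent punctures are thus elliptic. By Step 1, every simple curve is elliptic or trivial. Maret [Ma, Theorem B] proves that an irreducible, non-unitary representation with these properties is conjugate to a Deroin–Tholozan representation.

### 6.3. Deroin–Tholozan representations

Number the non-apparent punctures $p_1,\dots,p_n$. After conjugation in $\mathrm{PSL}_2(\mathbb C)$, each $\rho(c_i)$ with $i\le n$ is a rotation of the hyperbolic disc by $2\pi\alpha_i$, where $\alpha_i>0$ and $\sum\alpha_i<1$. We use three known facts.

- The Deroin–Tholozan representations with these angles are those of Toledo number $1-\sum\alpha_i$. Their conjugacy classes form a space $\mathrm{DT}_\alpha\cong\mathbb{CP}^{n-3}$ [DT].
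- For every complex structure there is a non-constant equivariant holomorphic map $h$ to the disc. It has local form $z^{\alpha_i+l_i}$ at $p_i$, with $l_i\in\mathbb Z_{\ge0}$. The $l_i$ and the branching orders at all other points add up to $n-3$ [DT].
- Every infinite mapping class group orbit in $\mathrm{DT}_\alpha$ is dense [BFM, Theorem 5.1].

Write the eigenvalue of $\tilde\rho(c_i)$ at its fixed point in the disc as $-e^{-\pi i\mu_i}$, with $\mu_i=\pm\theta_i$. Then $\mu_i=\alpha_i+m_i$ with $m_i\in\mathbb Z$. Put
$$M=\sum_{i\le n}|m_i|+\sum_{i>n}(\theta_i-1).$$
Comparing $\tilde\rho$ with the lift defined by $h$, using $(\ast)$, gives $M\equiv n-3\pmod 2$. The $m_i$ are determined by $\theta$: the only ambiguity is at an index with $\alpha_i=\frac12$, there is at most one such index, and parity resolves it.

We have $\chi(\theta)=M-n+2+\sum\pm\alpha_i$, with sign $+$ exactly when $m_i\ge0$. The criterion of Theorem C(b) is therefore equivalent to
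$$M\ge n-1,\qquad\text{or}\qquad M=n-3\text{ and all }m_i\ge0.\tag{9}$$

**Necessity.** Let $f$ realize $(\rho,\theta)$, and take $h$ for the same complex structure. If $f=h$, the second alternative holds. Otherwise Lemma 3 gives
$$-4=\deg\Phi\le M+(n-3)-2n,$$
which is the first alternative.

**Sufficiency.** We combine openness with density of orbits, as in [LF1], and split a cone point, as in [MP].

We need the following stability property. Suppose a structure with monodromy $\rho_0$ has elliptic or trivial local monodromies. Let $\rho_j\to\rho_0$, with the apparent punctures remaining apparent. On fixed small punctured discs, choose models for $\rho_j$ of the form (Möbius map)$\,\circ\, z^{\theta}$ that converge to those of $\rho_0$. Then for large $j$, $\rho_j$ is realized by a structure with these ends.

Indeed, on a compact core the Ehresmann–Thurston principle gives $\rho_j$-equivariant immersions converging smoothly to the original one. On each overlap annulus, the immersion and the model are close and have the same monodromy. They therefore differ by an embedding close to the identity, along which we glue.

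It follows that the set of points of $\mathrm{DT}_\alpha$ realized with exponents $\theta$ is open. It is also invariant under the mapping class group. By density, it suffices to show that it is non-empty when (9) holds. For $n=3$ this is Lemma 1. For $n\geq4$ we use induction on $k$.

Choose two punctures, relabelled $p_1,p_2$, and a sign $\epsilon$ as follows.

1. If there is an apparent puncture, call it $p_2$, and let $p_1$ be non-apparent. Take $\epsilon=1$ if $m_1\ge0$ and $\epsilon=-1$ otherwise. Set $\alpha_2=0$ and $\mu_2=m_2=\epsilon\theta_2$.
2. Otherwise, if possible, choose $m_1\ge1$ and $m_2\ge0$, and take $\epsilon=1$.
3. Otherwise the first alternative of (9) holds, and there are $m_1,m_2\le0$ with $m_1+m_2\le-2$. Take $\epsilon=-1$.

Replace $p_1,p_2$ by one puncture with $\alpha_0=\alpha_1+\alpha_2$ and $m_0=m_1+m_2-\epsilon$. In case 1, $M$ and $n$ are unchanged; in the other cases both drop by one. The parity condition and (9) are preserved. The new exponent is
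$$\theta_0=\epsilon\mu_1+\epsilon\mu_2-1>0 .$$

By induction, some Deroin–Tholozan representation is realized with the new data. Choose the coordinate $w$ on $\mathbb{CP}^1$ so that the hyperbolic disc is $|w|^\epsilon<1$ and the new end develops as $w=z^{\theta_0}$. Extend the representation to $\rho_0$ on $S$ by letting $c_1,c_2$ act as rotations fixing $0$ and $\infty$. By additivity of the Toledo number, $\rho_0\in\mathrm{DT}_\alpha$.

On the pair of pants containing $p_1,p_2$, use the Schwarz–Christoffel map
$$F(z)=\int z^{\epsilon\mu_1-1}(z-1)^{\epsilon\mu_2-1}\,dz .$$
It has exponents $\theta_1,\theta_2,\theta_0$. Choose the constant of integration so that $F=\zeta^{-\theta_0}$ in a coordinate $\zeta$ at infinity.

We claim that there are $\rho_j\to\rho_0$ in $\mathrm{DT}_\alpha$, with $\rho_j(c_1c_2)$ fixing $0$ and $\infty$, and non-zero $t_j\to0$, with the following property: in the coordinate $w/t_j$, the restriction of $\rho_j$ to the pair of pants converges to the monodromy of $F$.

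In case 1, take $\rho_j=\rho_0$ and any such $t_j$.

In the other cases, the monodromy of $F$ is generated by two Euclidean rotations. The distance between their centres is
$$\big|\Gamma(\epsilon\mu_1)\Gamma(\epsilon\mu_2)/\Gamma(\theta_0+1)\big|\ne0 .$$
Their product fixes $0$, so we may scale $F$ to put the first centre at $1$. The points of $\mathrm{DT}_\alpha$ at which $c_1,c_2$ act by concentric rotations form a copy of $\mathbb{CP}^{n-4}$. So we can choose $\rho_j\to\rho_0$ outside this set, normalized as in the claim. Let $t_j\ne0$ be the fixed point of $\rho_j(c_1)$ near $0$. In the coordinate $w/t_j$, the fixed points of $\rho_j(c_1)$ are $1$ and $|t_j|^{-2}\to\infty$, while $\rho_j(c_1c_2)$ still fixes $0$ and $\infty$. The multipliers converge to those of $F$, which proves the claim.

Apply stability to both pieces. For large $j$ we obtain structures with the prescribed exponents at the original punctures. Their new ends are punctured discs of fixed radius, developed by
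$$w=z^{\sigma_j}\qquad\text{and}\qquad w=t_j\,\zeta^{-\sigma_j},$$
where $\sigma_j$ is real and tends to $\theta_0>0$. Since $|t_j|^{1/\sigma_j}\to0$, we can glue them by $z\zeta=t_j^{1/\sigma_j}$, as in Lemma 2. This realizes $(\rho_j,\theta)$, and completes the proof of Theorem C. ∎
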